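\documentclass[reqno]{amsproc}
\usepackage{amssymb}
\allowdisplaybreaks[4]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\FF}{\mathbf{F}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[The Cauchy problem for the coupled KdV--mKdV system]
{Integration of the Cauchy problem for the coupled KdV--mKdV system}
\author{Claude}
\date{Autonomous unpublished manuscript}

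\begin{abstract}
The coupled KdV--mKdV system of Kersten and Krasil'shchik is known to have a
recursion operator and a Lax pair. We integrate it for arbitrary real Schwartz
data $(u_0,w_0)$, with no assumption on the spectrum. The resulting formula
holds for all times and continues the solution through its singularities. At
each time there are at most $N$ singular points, where $N$ is the number of
negative eigenvalues of $-\partial_x^2+u_0-w_0^2$. In particular, the solution
is global if $N=0$. This threshold is sharp: stable finite-time blow-up occurs
for every $N\ge1$.
\end{abstract}
\maketitle

\section*{Introduction}
When the odd fields of the supersymmetric KdV equation of Labelle and Mathieu
\cite{LM} are set to zero, there remains the system
\begin{equation}\label{KK}
\begin{aligned}
u_t&=-u_{xxx}+6uu_x-3ww_{xxx}-3w_xw_{xx}+3u_xw^2+6uww_x,\\
w_t&=-w_{xxx}+3w^2w_x+3uw_x+3u_xw.
\end{aligned}
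\end{equation}
Kersten and Krasil'shchik \cite{KK} showed that it is completely integrable in
the sense that it has a recursion operator and infinite series of symmetries.
Later work supplied a $3\times3$ Lax pair \cite{KSY}, Hamiltonian structures
\cite{KKV,KeSo}, a bilinear form and solitons \cite{ZLSW}, a Gardner
deformation generating conservation laws \cite{KiKr}, and Darboux
transformations \cite{YXL}. These results are algebraic or concern special
solutions. For general data we know only of local existence, which follows from
the theory of dispersive systems \cite{Ha,KeSt} applied to the unknowns $u$,
$w$, $w_x$. The conserved energy
\begin{equation}\label{energy}
\int(u^2+uw^2+w_x^2)\,dx
\end{equation}
is indefinite and does not by itself give a bound.

We prove that \eqref{KK} is integrable in a stronger sense: its Cauchy problem
is solved by linear operations. Let $\CS$ be the real Schwartz space on the
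line. To \emph{every} pair $(u_0,w_0)\in\CS^2$ we assign a solution $F$ of the
linear equation $F_t+8F_{\xi\xi\xi}=0$. A Fredholm equation then produces from
$F$ a complex function $\sigma$, smooth on the whole $(x,t)$-plane, such that
\begin{equation}\label{formula}
u=-\partial_x^2\log|\sigma|,\qquad w=\im(\sigma_x/\sigma)
\end{equation}
solves \eqref{KK} with the given data. Multiple eigenvalues and zero-energy
resonances are allowed. Denote by $N$ the number of negative eigenvalues of
\[
\CL=-\partial_x^2+u_0-w_0^2,
\]
and call it the \emph{index} of the data. We obtain the following.
\begin{enumerate}
\item Blow-up happens exactly at the zeros of $\sigma$, and there are at most
$N$ of them at each time. At every time without zeros, before or after a
blow-up, \eqref{formula} belongs to $\CS^2$ (Theorem~\ref{th1}).
\item All data of index $0$ give global solutions. For each $N\ge1$ there are
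data of index $N$ which, together with all nearby data, blow up in finite time
(Theorem~\ref{th2}).
\end{enumerate}
Thus \eqref{KK} behaves differently from both of the equations it couples,
whose real Schwartz solutions are global. Blow-up caused by the zeros of a tau
function is known for \emph{complex} solutions of the mKdV equation \cite{BVW}.

We use several classical tools: dressing \cite{ZS}, determinant formulas
\cite{Dy}, Jost solutions \cite{BC,DT}, Pontryagin's eigenvalue count
\cite{Po}, and Zhou's device of enclosing the discrete spectrum in a contour
\cite{Zh}. For the KdV equation, the link between positivity of the
Schr\"odinger operator and the Miura map is studied in \cite{KPST}.

Section~\ref{s1} describes a covering of \eqref{KK} and a construction of
solutions from spectral data. Section~\ref{s2} applies them to the Cauchy
problem. Three standard estimates are placed in the Appendix.

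\section{Geometrical and analytical background}\label{s1}
Matrices of order $3$ are split into blocks of sizes $1$ and $2$. We write
$\Phi_1$ for the first column of $\Phi$ and $\Phi_2$ for the remaining two.
Real two-dimensional vectors are identified with complex numbers, and
$\Omega(p)$ denotes the rotation through the angle $p$ in the last two
coordinates. Put $J=\diag(1,-1,-1)$ and
\[
\ve=\begin{pmatrix}1\\1\\0\end{pmatrix},\qquad
\mm=\begin{pmatrix}0&0&1\\0&0&1\\1&-1&0\end{pmatrix},\qquad
\nn=\mm^2=\ve\,(J\ve)^T .
\]
Then $\mm\ve=0$, $\mm^3=0$ and $\nn J\nn=2\nn$.

\subsection*{Nonlocal variables}
Let $v=u-w^2$ and $h=u+w^2/2$. System \eqref{KK} is equivalent to
\[
v_t=-h_{xxx}+4vh_x+2v_xh,\qquad w_t=(-w_{xx}+3uw+w^3)_x .
\]
These are the compatibility conditions of the covering
\begin{equation}\label{cov}
\psi_{xx}=v\psi,\quad \psi_t=2h\psi_x-h_x\psi,\quad
p_x=w,\quad p_t=-w_{xx}+3uw+w^3 .
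\end{equation}
Indeed, the equation for $\psi_t$ implies
\begin{equation}\label{transport}
(\partial_t-2h\partial_x-3h_x)(\psi_{xx}-v\psi)
=-(v_t+h_{xxx}-4vh_x-2v_xh)\psi .
\end{equation}

We write the spectral problem of \cite{KSY} in the form
\begin{equation}\label{X}
\Phi_x=X\Phi,\qquad X=kJ+w\,\mm+\frac{v}{2k}\,\nn .
\end{equation}
It satisfies $X(-k)^TJ+JX(k)=0$. For a solution $(\alpha,\beta,\chi)^T$ set
$s=\alpha-\beta$ and $d=\alpha+\beta$. Then $s_x=kd$ and
\begin{equation}\label{scalar}
s_{xx}=(k^2+v)s+2kw\chi,\qquad \chi_x=-k\chi+ws .
\end{equation}
Suppose that $\psi_{xx}=v\psi$, $\psi\ne0$ and $p_x=w$. Put $a=\psi_x/\psi$,
so that $v=a_x+a^2$. The substitution $\Psi=G\Phi$ with
\begin{equation}\label{gauge}
G=\Omega(p)\Bigl(I-\frac a{2k}\,\nn\Bigr)
\end{equation}
takes \eqref{X} to
\begin{equation}\label{SS}
\Psi_x=(kJ+Q)\Psi,\qquad Q=\begin{pmatrix}0&q^T\\q&0\end{pmatrix},\qquad
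q=(-a+iw)e^{ip}.
\end{equation}
This is the spectral problem of the defocusing Sasa--Satsuma equation
\cite{SaSa}. Many Miura-type links between coupled mKdV systems are known
\cite{TW}, and we claim no priority for this one. We shall need it also when
$\psi$ has zeros, at which $q$ is singular.

For any smooth $q$ set $T=2Q^3-Q_{xx}+[Q_x,Q]$. A nonvanishing real vector
function $Y$ with $Y^TJY=0$ can be written locally as
\begin{equation}\label{null}
Y=\psi^{-1}\Omega(p)\ve .
\end{equation}

\begin{proposition}\label{miura}
Given \eqref{null}, define $w=p_x$, $a=\psi_x/\psi$ and $u=a_x+a^2+w^2$. The
equations $Y_x=QY$, $Y_t=TY$ hold if and only if $q=(-a+iw)e^{ip}$ and
\eqref{cov} holds. In this case $(u,w)$ solves \eqref{KK}, and
$u=|q|^2+\partial_x^2\log|\psi|$.
\end{proposition}

\begin{proof}
The equation $Y_x=QY$ is equivalent to the formula for $q$. That formula gives
\begin{align*}
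e^{-ip}q_x&=-a_x-w^2+i(w_x-aw),\\
e^{-ip}q_{xx}&=-a_{xx}-3ww_x+aw^2+i(w_{xx}-2a_xw-aw_x-w^3).
\end{align*}
Since $Q^3=|q|^2Q$, we obtain
\[
\Omega(p)^{-1}T\,\Omega(p)=
\begin{pmatrix}0&\lambda&\mu\\ \lambda&0&-\omega\\ \mu&\omega&0\end{pmatrix},
\qquad
\begin{aligned}
\lambda&=h_x-2ah,\\ \mu&=-w_{xx}+aw_x+2hw,\\ \omega&=uw-aw_x .
\end{aligned}
\]
Thus $Y_t=TY$ means that $\psi_t=-\lambda\psi$ and $p_t=\mu+\omega$, which is
\eqref{cov}. System \eqref{KK} follows from \eqref{transport} and
$p_{xt}=p_{tx}$.
\end{proof}

A second null solution for the same $q$ gives a B\"acklund transformation.

\begin{proposition}\label{backlund}
Let $u,w,\psi,p$ solve \eqref{KK} and \eqref{cov} in a strip
$\R\times(t_1,t_2)$, with $\psi(\cdot,t)\not\equiv0$ for each $t$. There is a
real function $P$ such that
\[
P_x=w\psi,\qquad P_t=w_x\psi_x+(2hw-w_{xx})\psi .
\]
Put $g=P+i\psi$. On the set $\{g\neq0\}$ the functions
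\[
\hat u=u-\partial_x^2\log|g|^2,\qquad \hat w=w+2\im(g_x/g)
\]
solve \eqref{KK}, and $\hat\psi=\psi/|g|^2$ satisfies
$\hat\psi_{xx}=(\hat u-\hat w^2)\hat\psi$.
\end{proposition}

\begin{proof}
The equality $P_{xt}=P_{tx}$ follows directly from \eqref{KK} and \eqref{cov}.
Where $\psi\ne0$ we have $P_t=\mu\psi$, and the two linear equations of
Proposition~\ref{miura} for a vector $\Omega(p)(\alpha,\beta,\chi)^T$ read
\begin{alignat*}{3}
s_x&=as,&\qquad \chi_x&=ws,&\qquad d_x&=-ad+2w\chi,\\
s_t&=-\lambda s,& \chi_t&=\mu s,& d_t&=\lambda d+2\mu\chi .
\end{alignat*}
They have the solution $s=2\psi$, $\chi=2P$, $d=2P^2/\psi$, for which
$\alpha=|g|^2/\psi$ and $\beta+i\chi=g^2/\psi$. This is the vector \eqref{null}
with $\hat\psi$ and $p+2\arg g$ in place of $\psi$ and $p$.
Proposition~\ref{miura} gives the claim where $\psi\ne0$, and continuity gives
it wherever $g\ne0$.
\end{proof}

\subsection*{Solutions from spectral data}
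By \emph{spectral data} we mean a pair $(R,\rho)$ of $\C^2$-valued functions.
The function $R$ is a Schwartz function on $i\R$ with
$R(-k)=\overline{R(k)}$ and $|R|\le1$. The function $\rho$ is rational with
real coefficients, vanishes at infinity, and has poles only in $\re k>0$. Let
$\nu$ be the sum of the orders of these poles. The $\R^2$-valued function
\begin{equation}\label{F}
F(\xi,t)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}R(k)e^{-k\xi+8k^3t}\,dk
+\sum\Res\bigl(\rho(k)e^{-k\xi+8k^3t}\bigr)
\end{equation}
solves $F_t+8F_{\xi\xi\xi}=0$. It decreases rapidly, with all derivatives, as
$\xi\to+\infty$.

Let $\FF=\bigl(\begin{smallmatrix}0&F^T\\F&0\end{smallmatrix}\bigr)$, and let
$H=H(x,t)$ be the self-adjoint operator in $L^2(\R_+;\C^3)$ with kernel
$\FF(2x+y+y',t)$. The kernel is of Schwartz class, so $H$ is of trace class.
Put $D=\det(1+H)$. Where $D\neq0$, the Marchenko equation
\begin{equation}\label{GLM}
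K(y)+\FF(2x+y,t)+\int_0^\infty K(y')\FF(2x+y'+y,t)\,dy'=0,\qquad y>0,
\end{equation}
has a unique matrix solution in $L^2$. This solution is real and of Schwartz
class on $[0,\infty)$. Define $\theta=kx-4k^3t$ and
\begin{equation}\label{sigma}
M(k)=I+\int_0^\infty K(y)e^{kJy}\,dy,\qquad \Psi=Me^{\theta J},\qquad
\binom{\tau}{\sigma}=D\,M(0)\,\ve ,
\end{equation}
where $\tau\in\R$ and $\sigma\in\R^2=\C$.

We shall use \eqref{GLM} in another form. For a column $b(k)$ put
\[
L[b]=\begin{pmatrix}1&0\\b(k)&I\end{pmatrix},\qquad
U[b]=\begin{pmatrix}1&b(-k)^T\\0&I\end{pmatrix}.
\]
Let $\rho_{x,t}$ be the sum of the principal parts of $\rho e^{-2\theta}$, and
let $r=Re^{-2\theta}-\rho_{x,t}$. Then
$\frac1{2\pi i}\int r(k)e^{-ky}dk=F(2x+y,t)$ for $y>0$. By the Paley--Wiener
theorem, a matrix $M$ comes from an $L^2$ solution of \eqref{GLM} if and only if
\begin{equation}\label{RH}
ML[r]-I\in\CH_+,\qquad MU[r]-I\in\CH_- ,
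\end{equation}
where $\CH_\pm$ is the Hardy space $H^2$ of the half-plane $\pm\re k>0$. The
two functions in \eqref{RH} are then Laplace transforms of Schwartz functions
on a closed half-line. So they are smooth up to the imaginary axis and have
asymptotic expansions in $1/k$.

\begin{proposition}\label{dress}
For any spectral data the following hold.
\begin{enumerate}
\item[(a)] The functions $D,\tau,\sigma$ extend smoothly to $\R^2$. As
$x\to+\infty$, the differences $D-1$, $\tau-1$, $\sigma-1$ decrease rapidly
with all derivatives, locally uniformly in $t$.
\item[(b)] For each $t$, the function $D(\cdot,t)$ has at most $\nu$ zeros.
\item[(c)] If $D\ne0$ at two points $z,z'$ of the $(x,t)$-plane, then
$\Psi(z)\Psi(z')^{-1}$ is entire in $k$. Where $D\neq0$, we have
$\Psi(-k)^TJ\Psi(k)=J$. The matrices $\Psi L[R]e^{-\theta J}$ and
$\Psi U[R]e^{-\theta J}$ extend meromorphically to the right and left
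half-planes respectively, and are $I+O(1/k)$ there.
\item[(d)] Where $D\neq0$, the vector $M(0)\ve$ has the form \eqref{null} and
$\Psi$ satisfies \eqref{SS}. In particular $|\tau|=|\sigma|$, and $\sigma$ can
vanish only where $D$ does. The functions \eqref{formula} solve \eqref{KK} on
$\{\sigma\ne0\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Both $\det(1+H)$ and $\det(1+H)(1+H)^{-1}$ are entire functions of a trace
class operator $H$ \cite{Si}. Hence $DK$ is a smooth function of $(x,t)$ with
values in $L^2$. By \eqref{GLM} it is also smooth with values in the Schwartz
space of $[0,\infty)$. The decay follows from that of $F$.

(b) Fix $t$, and let $\iota(x)$ be the number of negative eigenvalues of
$1+H(x)$. The part of $H$ coming from $R$ has norm at most $1$. The part coming
from $\rho$ is off-diagonal with blocks of rank at most $\nu$, so its quadratic
form vanishes on a subspace of codimension at most $\nu$. Thus
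$\iota(x)\le\nu$, and it suffices to prove that
\begin{equation}\label{count}
\iota(x')\ge\iota(x)+\dim\ker(1+H(x))\qquad\text{for }x'<x .
\end{equation}

Up to a translation, $H(x)$ is the compression of $H(x')$ to functions
supported in $[x-x',\infty)$. Among such functions there is a subspace, of the
dimension on the right of \eqref{count}, on which the form of $1+H(x')$ is
nonpositive. If \eqref{count} fails, this subspace contains some
$\varphi\ne0$ orthogonal to the negative eigenspace of $1+H(x')$. Then
$(1+H(x'))\varphi=0$, and $\varphi$ vanishes near $y=0$.

Integration by parts and the identity $JHJ=-H$ show that $J\varphi_y$ has the
same two properties. The kernel is finite-dimensional, so $\varphi$ satisfies a
linear differential equation with constant scalar coefficients. As it vanishes
near $0$, it vanishes identically. This contradiction proves \eqref{count}.

(c) Let $B_+=ML[r]$ and $B_-=MU[r]$. On the axis, $\det M=\det B_\pm$ and
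\[
M(k)JM(-k)^T=B_+(k)JB_-(-k)^T=B_-(k)JB_+(-k)^T .
\]
Liouville's theorem gives $\det M=1$ and $M(k)JM(-k)^T=J$, and hence the
symmetry of $\Psi$. Next,
\[
\Psi L[R]e^{-\theta J}=B_+L[\rho_{x,t}],\qquad
\Psi L[R-\rho]=B_+L[\rho_{x,t}-\rho e^{-2\theta}]\,e^{\theta J}.
\]
The first identity gives the asymptotics. The second shows that $\Psi$ becomes
holomorphic and invertible in $\re k>0$ after multiplication on the right by a
matrix independent of $(x,t)$. The same holds in $\re k<0$, with $U$ and $B_-$.
Therefore $\Psi(z)\Psi(z')^{-1}$ is entire.

(d) For the same reason $\Psi_x\Psi^{-1}$ and $\Psi_t\Psi^{-1}$ are entire. By
the asymptotics, they are the polynomial parts of $k\Pi$ and $-4k^3\Pi$, where
$\Pi=MJM^{-1}\sim J+\sum\Pi_jk^{-j}$. We have $M=I-K(0)J/k+\dotsb$, and $K(0)$
is symmetric by (c). So $\Psi_x=(kJ+Q)\Psi$, where $-Q/2$ is the off-diagonal
part of $K(0)$. The relations $\Pi^2=I$ and $\Pi_x=[kJ+Q,\Pi]$ give in turn
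\[
\Pi_1=Q,\qquad \Pi_2=\tfrac12J(Q_x-Q^2),\qquad \Pi_3=-\tfrac14T .
\]
Setting $k=0$, we see that $Y=M(0)\ve$ satisfies $Y_x=QY$ and $Y_t=TY$. It is a
nonzero real null vector, because $M(0)$ is real and preserves $J$. Thus
Proposition~\ref{miura} applies, and $\tau=D/\psi$, $\sigma=\tau e^{ip}$.

Fredholm's formula for the derivative of a determinant with respect to an
endpoint gives $\partial_x\log|D|=\tr K(0)$. Take the coefficient of $k^{-1}$
in $M_x=k[J,M]+QM$, multiply by $J$ and take the trace. The result is
$\partial_x\tr K(0)=-|q|^2$. Hence
\[
|q|^2+\partial_x^2\log|\psi|=-\partial_x^2\log|\sigma| ,
\]
so the solution given by Proposition~\ref{miura} is \eqref{formula}. By (b) the
set $\{D\ne0\}$ is dense, and so \eqref{KK} holds wherever $\sigma\ne0$.
\end{proof}

\begin{example}[One soliton]
Let $R=0$ and $\rho=c/(k-\kappa)$, where $\kappa>0$ and $c\in\R^2=\C$. With
$b=(c/2\kappa)e^{-2\kappa x+8\kappa^3t}$ one finds $D=1-|b|^2$ and
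$\sigma=(1-b)^2$. Although $q$ has a pole for every $c\neq0$, the solution
\eqref{formula} is smooth unless $c$ is a positive real number.
\end{example}

\begin{remark}
In the notation of \cite{KK} one has $\sigma=\exp(-p_{0,2}+ip_{0,1})$. The
trigonometric nonlocalities in the recursion operator found there are the real
and imaginary parts of $\sigma/\bar\sigma$.
\end{remark}

\section{Basic constructions and results}\label{s2}
Fix $(u_0,w_0)\in\CS^2$ of index $N$. In Subsection~\ref{s21} we construct its
spectral data. In Subsection~\ref{s22} we show that \eqref{formula} solves the
Cauchy problem, and in Subsection~\ref{s23} we find the threshold for blow-up.

\subsection{Scattering data}\label{s21}
In this subsection $(u,w)=(u_0,w_0)$. We set $p=-\int_x^\infty w$ and let
$\psi$ be the solution of $\CL\psi=0$ that tends to $1$ at $+\infty$. By
Sturm's oscillation theorem, $\psi$ has exactly $N$ zeros.

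For $k\in i\R\setminus\{0\}$, let $\Phi^\pm$ be the solutions of \eqref{X}
asymptotic to $e^{kJx}$ as $x\to\pm\infty$. Put $S=(\Phi^+)^{-1}\Phi^-$. Let
$C$ be the matrix of the map $(\alpha,\beta,\chi)\mapsto(s,kd,\chi)$; note that
$\det C=2k$. The following facts are proved in the Appendix.
\begin{enumerate}
\item[(J1)] The matrices $C\Phi^\pm C^{-1}$ are smooth on $\R\times i\R$. The
columns $C\Phi_1^-$ and $C\Phi_2^+$ are holomorphic in $\re k>0$ and smooth up
to the axis. For $\re k>0$ they decay exponentially, with their derivatives, at
$-\infty$ and $+\infty$ respectively.
\item[(J2)] As $k\to\infty$ in $\re k\ge0$, we have
$(\Phi_1^-,\Phi_2^+)e^{-kJx}=\Omega(p)^{-1}+O(1/k)$. The off-diagonal blocks of
$S$ decrease rapidly, with all derivatives, as $k\to\pm i\infty$.
\end{enumerate}
Write
\begin{equation}\label{AB}
\Phi_1^-=\Phi_1^+A+\Phi_2^+B,\qquad R=B/A .
\end{equation}
The function $A=e^{kx}\det(\Phi_1^-,\Phi_2^+)$ is holomorphic in $\re k>0$ and
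tends to $1$ at infinity.

\begin{proposition}\label{data}
There is a unique rational $\rho$, vanishing at infinity and with poles only in
$\re k>0$, such that $\Phi_1^-/A-\Phi_2^+\rho$ is holomorphic in $\re k>0$. The
pair $(R,\rho)$ forms spectral data, and $\nu\le N$.
\end{proposition}

\begin{proof}
The symmetry and reality of $X$ give $S(-k)^TJS(k)=J$ and
$S(-k)=\overline{S(k)}$. Hence $|A|^2-|B|^2=1$ on the axis. By (J1), $kA$ is
smooth in the closed half-plane and $kB$ is smooth on the axis. Since $|A|\ge1$
on the axis, $kA$ has at most a simple zero at $k=0$. It follows that $1/A$ is
smooth near $0$ in the closed half-plane and that $A$ has finitely many zeros.
Also, the bounded quotient $R=kB/(kA)$ is smooth. By (J2) it is a Schwartz
function.

Let $\kappa$ be a zero of $A$ of multiplicity $j$. At $x=0$, complete the
columns of $\Phi_2^+$ to a basis by a constant vector, and expand $\Phi_1^-$ in
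this basis for $k$ near $\kappa$. The coefficient of the added vector is
divisible by $A$. Propagating the expansion by \eqref{X}, we get a holomorphic
column $b(k)$, independent of $x$, with
\begin{equation}\label{chain}
\Phi_1^--\Phi_2^+b=O\bigl((k-\kappa)^j\bigr).
\end{equation}
Take for $\rho$ the sum of the principal parts of $b/A$ over all zeros. It is
unique because $\Phi_2^+$ has rank $2$, and uniqueness implies that it has real
coefficients.

It remains to show that $A$ has at most $N$ zeros, counted with multiplicity.
With $\eta=s/k$ and $f=(\eta,s,\chi)$, system \eqref{scalar} becomes
$\CA f=kf$, where
\[
\CA f=(s,\ -\CL\eta-2w\chi,\ -\chi_x+ws).
\]
This operator is skew with respect to the Hermitian form
\[
[f,f]=\langle\CL\eta,\eta\rangle+\|s\|^2+2\|\chi\|^2 .
\]
By \eqref{chain}, the first $j$ Taylor coefficients of $\Phi_1^-$ at $\kappa$
decay exponentially at both ends. They give a Jordan chain of $\CA$ of length
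$j$. All these chains span an invariant space $V$ whose dimension is the number
of zeros. The spectrum of $\CA|_V$ lies in $\re k>0$, so the identity
$[\CA f,f']+[f,\CA f']=0$ forces the form to vanish on $V$.

If $\dim V>N$, some nonzero $f\in V$ has $\eta$ orthogonal to the negative
eigenfunctions of $\CL$. Then $[f,f]=0$ gives $s=\chi=0$ and $\CL\eta=0$. Thus
$\CA f=0$, which is impossible in $V$.
\end{proof}

From now on $D$, $\Psi$, $\sigma$ are built from these spectral data. We shall
twice use the following observation, which is proved by integrating twice.
\begin{enumerate}
\item[$(*)$] If $\partial_x^2\log|\sigma(x,t)|$ is defined and bounded for $x$
in a punctured neighborhood of $x_0$, then $\sigma(x_0,t)\ne0$.
\end{enumerate}

\begin{proposition}\label{initial}
Let $G$ be given by \eqref{gauge}. If $\psi(x)D(x,0)\ne0$, then
$\Psi(x,0,k)=G\Phi^+$ and $M(0)\ve=\psi^{-1}\Omega(p)\ve$. The function
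$\sigma(\cdot,0)$ has no zeros, and at $t=0$ formula \eqref{formula} gives
$(u_0,w_0)$.
\end{proposition}

\begin{proof}
We first check that $G\Phi^+$ is smooth at $k=0$. The factor $I-a\nn/2k$ leaves
$s$ and $\chi$ unchanged and replaces $d$ by $(s_x-as)/k$. For each column of
$\Phi^+$, the functions $s,s_x,\chi$ are smooth in $k$ by (J1). At $k=0$ the
function $s$ solves $\CL s=0$ and has a finite limit at $+\infty$. So it is a
multiple of $\psi$, and $s_x-as=0$, as required.

Since $C\ve=(0,2k,0)^T$, the solution $\Phi^+\ve$ has $\chi=O(k)$ and
$s=2k\phi+O(k^2)$, where $\CL\phi=0$ and $\phi\sim x$ at $+\infty$. The
Wronskian of $\psi$ and $\phi$ is $1$, so $(s_x-as)/k$ equals $2/\psi$ at
$k=0$. Thus
\[
(G\Phi^+)|_{k=0}\,\ve=\psi^{-1}\Omega(p)\ve .
\]

Let $M'=G\Phi^+e^{-kJx}$. By \eqref{AB},
\[
M'L[r]=G\,(\Phi_1^-/A,\ \Phi_2^+)\,e^{-kJx}L[-\rho_{x,0}] .
\]
This matrix is holomorphic in $\re k>0$ by the choice of $\rho$, and it is
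$I+O(1/k)$ by (J2). Its product with $k^2$ is smooth near $0$ in the closed
half-plane, while its restriction to the axis is bounded. By Taylor's formula
it is bounded near $0$. This proves the first condition in \eqref{RH}.

The second condition follows from the first. Indeed, $\det M'=1$ and
$M'(-k)^TJM'(k)=J$, whence
$(M'U[r])(k)=J\,\bigl((M'L[r])(-k)^{T}\bigr)^{-1}J$. Uniqueness for \eqref{GLM}
now gives $M=M'$.

By Proposition~\ref{miura}, formula \eqref{formula} therefore gives $(u_0,w_0)$
outside a finite set. By $(*)$, $\sigma(\cdot,0)$ does not vanish on that set
either.
\end{proof}

\subsection{Solution of the Cauchy problem}\label{s22}
Proposition~\ref{dress} controls the solution only as $x\to+\infty$. To reach
the other end, we apply the whole construction to the reflected data
$(u_0(-x),-w_0(-x))$ and mark the resulting objects with a tilde. For $z=(x,t)$
put
\[
u^-(z)=\tilde u(-z),\qquad w^-(z)=-\tilde w(-z).
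\]
The next statement holds at all times, including those after a blow-up.

\begin{proposition}\label{glue}
If $D(z)\tilde D(-z)\ne0$, then $(u,w)=(u^-,w^-)$ at $z$.
\end{proposition}

\begin{proof}
Define $G(z)$ by \eqref{gauge}, using the functions $\psi$ and $p$ of
Proposition~\ref{dress}(d). Put
\[
\Phi^+(z,k)=(G^{-1}\Psi)(z,k),\qquad
\Phi^-(z,k)=(\tilde G^{-1}\tilde\Psi)(-z,-k).
\]
These matrices solve \eqref{X} with coefficients $X^+$ and $X^-$ built from
$(u,w)$ and $(u^-,w^-)$ respectively. By Proposition~\ref{initial} we can fix
a point $z_0=(x_0,0)$ at which they are the Jost solutions. Consider
\[
\Gamma=\Phi^+(z)\,S\,\Phi^-(z)^{-1}
=\bigl[\Phi^+(z)\Phi^+(z_0)^{-1}\bigr]\bigl[\Phi^-(z_0)\Phi^-(z)^{-1}\bigr].
\]
It is holomorphic for $k\ne0$ and satisfies $\Gamma(-k)^TJ\Gamma(k)=J$.

\emph{Behavior at $k=0$.} Let $\Lambda$ be the space of germs $f(k)+c\,\ve/k$,
with $f$ holomorphic at $0$ and $c\in\C$. The first bracket equals
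\[
\Bigl(I+\frac{a(z)}{2k}\nn\Bigr)\cdot
\Omega(p(z))^{-1}\Psi(z)\Psi(z_0)^{-1}\Omega(p(z_0))\cdot
\Bigl(I-\frac{a(z_0)}{2k}\nn\Bigr).
\]
The middle factor is entire, and its value at $k=0$ has $\ve$ as an
eigenvector. Hence all three factors preserve $\Lambda$. The second bracket has
the same structure, so $\Gamma\Lambda\subset\Lambda$.

\emph{Behavior at infinity.} The scattering matrix of the reflected data is
$S(-k)^{-1}=JS(k)^TJ$. Therefore
\[
U_0:=U[\tilde R](-k)=\begin{pmatrix}1&-S_{12}/A\\0&I\end{pmatrix},
\]
and $\Delta=L[R]^{-1}SU_0$ is block diagonal. By Proposition~\ref{dress}(c),
the matrices
\[
\Theta^+=\Phi^+L[R]e^{-\theta J},\qquad \Theta^-=\Phi^-U_0e^{-\theta J}
\]
are holomorphic for large $k$ in the right half-plane. At infinity each tends
to a rotation $\Omega(\cdot)$. Since $\Delta$ commutes with $J$, we have
$\Gamma=\Theta^+(z)\Delta\Theta^-(z)^{-1}$ on the axis. At $z=z_0$ this
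expression equals $I$, which determines $\Delta$ and gives
\[
\Gamma=\Theta^+(z)\Theta^+(z_0)^{-1}\Theta^-(z_0)\Theta^-(z)^{-1}.
\]
So $\Gamma$ tends to a rotation in the right half-plane. By its symmetry it is
also bounded near infinity in the left half-plane.

It follows that $\Gamma=\Gamma_0+\Gamma_1/k$, where $\Gamma_0$ is a rotation
and the range of $\Gamma_1$ lies in $\C\ve$. The condition
$\Gamma\ve/k\in\Lambda$ gives $\Gamma_0\ve\in\C\ve$, so $\Gamma_0=I$. The
symmetry of $\Gamma$ makes $J\Gamma_1$ symmetric, so $\Gamma_1=c\,\nn$ with a
scalar $c=c(z)$. Finally, $\Gamma_x=X^+\Gamma-\Gamma X^-$, and the terms of
order $k^0$ give
\[
c\,[J,\nn]+(w-w^-)\,\mm=0 .
\]
The matrices $[J,\nn]$ and $\mm$ are linearly independent. Hence $c=0$,
$\Gamma=I$ and $X^+=X^-$.
\end{proof}

By a \emph{Schwartz solution} we mean a solution of class $C^1$ in $t$ with
values in $\CS^2$.

\begin{theorem}\label{th1}
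Let $(u_0,w_0)\in\CS^2$ have index $N$. Define $\sigma\in C^\infty(\R^2)$ by
\eqref{F}--\eqref{sigma} from the spectral data of Proposition~\ref{data}, and
let $\Sigma$ be its zero set.
\begin{enumerate}
\item The set $\Sigma$ does not meet the line $t=0$. It meets every line
$t=\mathrm{const}$ in at most $N$ points, and every strip $|t|\le t_1$ in a
compact set.
\item Formula \eqref{formula} defines a smooth solution of \eqref{KK} on
$\R^2\setminus\Sigma$ with initial value $(u_0,w_0)$. It decreases rapidly with
all derivatives as $|x|\to\infty$, uniformly in every such strip. In
particular, it belongs to $\CS^2$ at every time at which $\sigma$ has no zero.
\item Let $(T_-,T_+)$ be the largest open interval around $t=0$ during which
$\sigma$ has no zeros. On it, \eqref{formula} is the unique Schwartz solution
with these data. If an endpoint $T_\pm$ is finite, then
\[
\min_xu(x,t)\to-\infty\quad\text{and}\quad\max_x|w(x,t)|\to\infty
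\]
as $t$ approaches it from inside the interval.
\end{enumerate}
\end{theorem}

\begin{proof}
Propositions~\ref{dress}--\ref{initial} give (1) and (2), except for the
behavior as $x\to-\infty$. Fix $t_1$ and apply Proposition~\ref{dress}(a) to
the reflected data. There is $x_1$ such that, for $x<x_1$ and $|t|\le t_1$, we
have $\tilde D(-z)\ne0$ and the functions $u^-,w^-$ are smooth and rapidly
decreasing. For each such $t$, Proposition~\ref{glue} gives $(u,w)=(u^-,w^-)$
on $(-\infty,x_1)$ outside a finite set. By $(*)$, $\sigma$ has no zeros on
this half-line, and the equality holds on all of it. This proves (1) and (2).

Uniqueness is proved in the Appendix. Suppose that $T_+<\infty$. By compactness
$\sigma(x_0,T_+)=0$ for some $x_0$. Choose $\delta>0$ with
$\sigma(x_0\pm\delta,T_+)\ne0$. As $t\uparrow T_+$,
\[
\int_{-\delta}^{\delta}(\delta-|y|)\,u(x_0+y,t)\,dy
=\log\frac{|\sigma(x_0,t)|^2}{|\sigma(x_0-\delta,t)\,\sigma(x_0+\delta,t)|}
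\longrightarrow-\infty .
\]
Hence $\min u\to-\infty$ and $\|u\|_{L^2}\to\infty$. Conservation of
\eqref{energy} gives $\|u\|_{L^2}^2\le\mathrm{const}+\|w\|_{L^4}^4$. Since $w$
decays uniformly at spatial infinity, $\max|w|\to\infty$. The endpoint $T_-$ is
treated in the same way.
\end{proof}

\subsection{Global existence and blow-up}\label{s23}

\begin{theorem}\label{th2}
\leavevmode
\begin{enumerate}
\item If $-\partial_x^2+u_0-w_0^2\ge0$, the Schwartz solution of \eqref{KK}
exists for all $t\in\R$.
\item For every $N\ge1$ there are data of index $N$ with a neighborhood in
$\CS^2$ throughout which $T_+<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is the case $N=0$ of Theorem~\ref{th1}.

For (2), choose a smooth function $\psi_0$ with exactly $N$ zeros. We require
it to be affine near each zero, equal to $x$ near $0$, and constant near each
of $\pm\infty$. Let $\zeta\ge0$ be a cutoff function equal to $1$ near $0$ and
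supported where $\psi_0=x$. Put
\[
w_0=x\zeta,\qquad u_0=\psi_0''/\psi_0+w_0^2 .
\]
These functions are smooth and compactly supported. By Theorem~\ref{th1} they
generate a Schwartz solution $(u,w)$ for small $|t|$.

Solve the transport equation $\psi_t=2h\psi_x-h_x\psi$ with initial value
$\psi_0$. By \eqref{transport}, $\psi_{xx}=v\psi$. Integration along
characteristics shows that $\psi(\cdot,t)$ has $N$ zeros, has the same limits
at $\pm\infty$ as $\psi_0$, and satisfies $\psi_x\in\CS$.

Apply Proposition~\ref{backlund} with $P(0,0)=0$. The function
$P(x,0)=\int_0^xy^2\zeta(y)\,dy$ vanishes only at $x=0$. At the origin
$w=h=\psi=0$ and $w_x=\psi_x=1$, so
\begin{equation}\label{g}
g=t+ix+O(\varrho^2),\qquad \varrho=(x^2+t^2)^{1/2}.
\end{equation}
For small $\delta>0$ the origin is thus the only zero of $g$ in the strip
$|t|\le\delta$. Moreover $g_x\in\CS+i\CS$, and $|g|$ is bounded below for large
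$|x|$. So $(\hat u,\hat w)$ is a Schwartz solution for $-\delta\le t<0$. By
\eqref{g},
\begin{equation}\label{profile}
\hat u=\frac{2(x^2-t^2)}{(x^2+t^2)^2}+O(\varrho^{-1}),\qquad
\hat w=\frac{2t}{x^2+t^2}+O(1),
\end{equation}
so it blows up at $t=0$. The function $\hat\psi=\psi/|g|^2$ has $N$ zeros and a
nonzero limit at $+\infty$. By Sturm's theorem, the data
$(\hat u,\hat w)|_{t=-\delta}$ have index $N$.

Let $\hat\sigma$ be the function that Theorem~\ref{th1} assigns to these data,
with initial time $-\delta$. Uniqueness and the normalization at $+\infty$
give, for $-\delta\le t<0$,
\[
\hat\sigma=\frac{g^2}{g(+\infty,t)^2}
\exp\Bigl(-\int_x^\infty\bigl((y-x)\,u(y,t)+i\,w(y,t)\bigr)\,dy\Bigr).
\]
Both sides are smooth near the origin, so they have the same Taylor series
there. Hence $\hat\sigma=c\,(t+ix)^2+O(\varrho^3)$ with $c\ne0$, and
$\hat\sigma$ has nonzero winding number on a small circle about the origin.

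In the Appendix we show that $\sigma$ depends continuously on the data,
uniformly on compact sets. For all nearby data the winding number is therefore
the same, and $\sigma$ has a zero inside the circle. By Theorem~\ref{th1} these
data blow up in finite forward time.
\end{proof}

\begin{remark}
In this example the origin is an isolated zero of $\hat\sigma$, and the only
zero at that time. By Theorem~\ref{th1}, the continued solution returns to
$\CS^2$ immediately after the blow-up. The integral $\int w\,dx$ is the
increment of $\arg\hat\sigma$ along the line. It is conserved before and after
the blow-up, but jumps by $4\pi$ across it.
\end{remark}

\begin{remark}
The scaling $(\varepsilon^2u(\varepsilon x,\varepsilon^3t),\,
\varepsilon w(\varepsilon x,\varepsilon^3t))$ preserves \eqref{KK} and the
index. Blow-up therefore occurs for data that are arbitrarily small in any
Sobolev norm $H^s$. On the other hand, all Schwartz data with $u_0\ge w_0^2$
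are global, whatever their size.
\end{remark}

\section{Conclusion}
For arbitrary real Schwartz data, the Cauchy problem for the coupled KdV--mKdV
system reduces to the Airy equation and one linear integral equation. The
solution is expressed through a single smooth function $\sigma$, whose zeros
are exactly the singularities. The index bounds their number at each time, and
$N=0$ is the only value of the index that guarantees global existence. A
positive index does not force blow-up, as the reduction $w=0$ shows. We have not
determined whether $\Sigma$ is always discrete, nor which blow-up profiles other
than \eqref{profile} can occur.

\section*{Appendix}

\subsection*{Jost solutions}
The arguments are those of \cite{BC,DT}. By \eqref{scalar},
\[
C(X-kJ)C^{-1}=\begin{pmatrix}0&0&0\\v&0&2kw\\w&0&0\end{pmatrix},
\]
and the free propagator is
\[
E(x)=Ce^{kJx}C^{-1}=
\begin{pmatrix}\cosh kx&k^{-1}\sinh kx&0\\k\sinh kx&\cosh kx&0\\
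0&0&e^{-kx}\end{pmatrix}.
\]
Both are entire in $k$. For bounded $k$ with $\re k\ge0$, the matrix
$e^{-k|x|}E(x)$ and each of its $k$-derivatives grow at most polynomially in
$x$. Hence the Volterra series for $e^{-kx}C\Phi_1^-$ and $e^{kx}C\Phi_2^+$
converge together with all their $k$-derivatives. On the axis, so do the series
for $C\Phi^\pm C^{-1}$. This proves (J1).

For large $k$, note that $\operatorname{ad}J$ is invertible on off-diagonal
matrices. For each $l\geq 1$ we can therefore choose, one after another,
off-diagonal Schwartz matrices $Z_j(x)$ such that the substitution
$\Phi=(I+\sum_{j=1}^lZ_jk^{-j})\Xi$ gives
\[
\Xi_x=(kJ+X_0+k^{-l}X_1)\Xi .
\]
Here $X_0$ and $X_1$ are Schwartz in $x$ and holomorphic at $k=\infty$. The
matrix $X_0$ is block diagonal, and at $k=\infty$ it is the block diagonal part
of $w\mm$. The solution of $\Xi_x=X_0\Xi$ normalized at $+\infty$ commutes with
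$J$ and equals $\Omega(p)^{-1}+O(1/k)$. After it is factored out, the Volterra
series have a potential of size $O(k^{-l})$. This gives the first part of (J2).
It also shows that $S$ is block diagonal up to $O(k^{-l})$. The same holds for
the derivatives of $S$, since differentiating the exponentials in $k$ only
introduces powers of $x$. As $l$ is arbitrary, (J2) follows.

All these series depend continuously on the data in $\CS^2$, with locally
uniform bounds.

\subsection*{Continuity of $\sigma$}
The two terms of \eqref{F} need not be continuous in the data separately,
because a zero of $A$ may emerge from $k=0$. We therefore regroup them.

Choose $x_0$ so large that, for all data near the given ones, $\psi>0$ on
$[x_0,\infty)$ and $\int_{x_0}^\infty|q|\,dx<1/2$. Evaluate
$\Psi^\pm=G\Phi^\pm$ at $x_0$. The matrix $\Psi^+$ is the Jost solution of
\eqref{SS}, so $\|e^{kx_0}\Psi^+_{22}-I\|\le e^{1/2}-1<1$ for $\re k\ge0$. The
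lower block of \eqref{AB}, after multiplication by $G$, gives $R=r_1-r_0$,
where
\[
r_0=(\Psi^+_{22})^{-1}\Psi^+_{21},\qquad
r_1=(\Psi^+_{22})^{-1}\Psi^-_{21}/A .
\]
The function $r_0$ is smooth on the axis. The function $r_1-\rho$ is
holomorphic in $\re k>0$, and it is bounded near $0$ by the proof of
Proposition~\ref{initial}.

Choose $k_0$ so that $|A|\ge1/2$ for $|k|\ge k_0$, $\re k\geq0$, and all the
data considered. Let $\gamma$ be the imaginary axis with $[-ik_0,ik_0]$
replaced by the right semicircle. Let $\zeta(|k|)$ be a cutoff function equal
to $1$ for $|k|\le k_0+1$. By the residue theorem,
\[
2\pi iF=\int_{i\R}\bigl((1-\zeta)R-\zeta r_0\bigr)e^{-k\xi+8k^3t}\,dk
+\int_\gamma\zeta r_1e^{-k\xi+8k^3t}\,dk .
\]
The first amplitude depends continuously on the data as a Schwartz function.
The second has fixed compact support and depends continuously on the data
together with all its derivatives.

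Now integrate by parts. The corners of $\gamma$ contribute nothing, because the
complex derivatives of $r_1$ are continuous there. It follows that $F$ depends
continuously on the data in the Schwartz topology of each half-line
$\xi\ge\xi_0$, locally uniformly in $t$. Thus $H$ is continuous in trace norm.
By the proof of Proposition~\ref{dress}(a), $\sigma$ is continuous in the data,
uniformly on compact sets.

\subsection*{Uniqueness}
Let $(U,W)$ be the difference between $(u,w)$ and another Schwartz solution on
a compact time interval. Put $V=W_x$ and $\CN=\int(U^2+V^2+W^2)\,dx$. There are
smooth coefficients $c_1,c_2$, bounded with their derivatives, such that
\begin{align*}
W_t&=-W_{xxx}+(3wU+c_2W)_x,\\
U_t&=-U_{xxx}-3wV_{xx}-3w_xV_x+c_1U_x+\dotsb,\\
V_t&=-V_{xxx}+3wU_{xx}+6w_xU_x+c_2V_x+\dotsb .
\end{align*}
The dots stand for linear combinations of $U,V,W$ with bounded coefficients.
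Integration by parts gives $\frac{d}{dt}\int W^2dx=O(\CN)$ and
\begin{align*}
\frac d{dt}\int\tfrac12(U^2+V^2)\,dx&=3\int w_xVU_x\,dx+O(\CN),\\
\frac d{dt}\int wUW\,dx&=-3\int w_xVU_x\,dx+O(\CN).
\end{align*}
The second identity uses $U_{xxx}W+UW_{xxx}=(UW)_{xxx}-3(U_xW_x)_x$. For a
large constant $c$, the quantity
$\int\bigl(\frac12(U^2+V^2)+wUW+cW^2\bigr)dx$ is comparable to $\CN$, and its
derivative is $O(\CN)$. Gronwall's inequality gives uniqueness.

\end{document}
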